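\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\tr{{\rm tr}}
\def\rank{{\rm rank}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Minimax Estimation of Low Rank Similarities\\ on an Arbitrary Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a weighted graph with Laplacian $\Delta$, and suppose that $n$ random pairs of its vertices receive bounded noisy similarity labels. The regression function $S_\ast$ of the label is a symmetric kernel of rank at most $r$ with Sobolev norm $\|\Delta^{q/2}S_\ast\|_2\le\rho$. We determine the minimax $L_2$-risk of estimating $S_\ast$ on every graph, up to factors that depend only on $q$ and, logarithmically, on $r$. For bounded rank this is the exact order, uniformly in the graph, its size, the sample size and $\rho$. The answer is not determined by the spectrum of $\Delta$. It involves a \emph{spread function}, computable by semidefinite programming, that measures how far the low frequencies of $G$ are localized. The upper bound is attained by one polynomial time estimator that knows none of $r,\rho,q$. No coherence condition or geometric assumption is needed. This settles, for graph Laplacians and up to the stated factors, a question left open by Koltchinskii and Rangel (2013).
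\end{abstract}

\section{Introduction}

Let $V$ be a set of $m$ vertices and let $w(u,v)=w(v,u)\ge0$ be the edge weights of a graph $G$ on $V$. Let $\Pi$ be a known probability distribution on $V$ that charges every vertex. The Laplacian
$$
\Delta f(u):=\frac1{m\Pi(u)}\sum_{v\in V}w(u,v)\bigl(f(u)-f(v)\bigr)
$$
is self-adjoint in $L_2(\Pi)$, and it is the usual graph Laplacian when $\Pi$ is uniform. We observe $n$ i.i.d.\ copies of a triple $(X,X',Y)$, where $X,X'$ are independent vertices with law $\Pi$ and $Y$ is a label with $|Y|\le a$. The basic case is $Y=\pm1$, according to whether the two vertices are judged similar. The object to be estimated is the symmetric \emph{similarity kernel}
$$
S_\ast(u,v):=\EE(Y|X=u,X'=v).
$$

A kernel $S$ is identified with the operator $f\mapsto\int S(\cdot,v)f(v)\Pi(dv)$ in $L_2(\Pi)$. Then $\tr(S)=\int S(v,v)\Pi(dv)$, and the Hilbert--Schmidt norm $\|S\|_2$ is the $L_2(\Pi\times\Pi)$-norm. The nuclear norm is $\|\cdot\|_1$. The symbol $\|\cdot\|$ stands for the operator norm of an operator and for the $L_2(\Pi)$-norm of a function, and $|\cdot|$ is the Euclidean norm. A function on $V$ also denotes the corresponding multiplication operator. We write $(f\otimes g)(u,v)=f(u)g(v)$, $\preceq$ for the semidefinite order, and $P^\perp=I-P$ for a projector $P$. All projectors are orthogonal.

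Let $0=\mu_1\le\dots\le\mu_m$ be the eigenvalues of $\Delta$ and $\phi_1\equiv1,\phi_2,\dots,\phi_m$ its orthonormal eigenfunctions. For $q>0$, put $W:=\Delta^q$ and $\lambda_l:=\mu_l^q$. Given $1\le r\le m$ and $\rho,a>0$, let $\mathcal P_{r,\rho,a}$ be the class of all distributions of $(X,X',Y)$ as above with
$$
\rank(S_\ast)\le r,\qquad \|W^{1/2}S_\ast\|_2\le\rho .
$$
We are interested in the minimax risk
$$
\mathcal R_n(r,\rho,a):=\inf_{\hat S}\sup_{\mathcal P_{r,\rho,a}}\EE\|\hat S-S_\ast\|_2^2 .
$$

We first review what is known, for uniform $\Pi$. Without the graph, this is the matrix completion problem. Its noisy version has rate $a^2rm/n$, up to a logarithm (Koltchinskii, Lounici and Tsybakov (2011)), and the optimal sample size for noiseless completion by nuclear norm minimization was found recently by Hariri (2026) and Yan et al.\ (2026). Koltchinskii and Rangel (2012) introduced the problem on a graph. They combined a nuclear norm penalty with a Sobolev penalty and showed that smoothness can remove the factor $m$ from the rate. Their bound requires a regular spectrum, and the gain depends on the coherence of $S_\ast$ with the basis $\{\phi_j\}$. In a second paper (2013), they proved that a nonconvex, computationally intractable estimator attains the \emph{spectral rate}
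\begin{equation}\label{spectral}
\min_{1\le l\le m}\biggl[\frac{a^2(r\wedge l)l}{n}\vee\frac{\rho^2}{\lambda_{l+1}}\biggr]
\end{equation}
up to logarithmic factors. They also obtained the following lower bounds. Here $k_0$ is the index of the first positive eigenvalue, and $\lambda_{k+1}/\lambda_k$ is assumed bounded for $k\ge k_0$.

\begin{theorem}[Koltchinskii and Rangel (2013)]\label{KR}
Let $Q:=\max_{j,v}\phi_j^2(v)$ and $d:=\max_v{\rm card}\{j:\phi_j(v)\ne0\}$. Then, with a constant $c>0$,
$$
\mathcal R_n(r,\rho,a)\ge c\max_{k_0\wedge32\le l\le m}
\biggl[\frac{a^2(r\wedge l)l}{n}\wedge\frac{\rho^2}{\lambda_l}\wedge
\frac{a^2}{\log m}\Bigl(\frac{r\wedge l}{Q^2l}\vee\frac{l^2}{dm^2}\Bigr)\biggr].
$$
\end{theorem}

This agrees with (\ref{spectral}) when the third term is inactive. That term expresses a conflict between two constraints: smoothness is defined in the eigenbasis, while boundedness is defined at the vertices. Koltchinskii and Rangel remarked that their third terms were probably not the final ones, and left the correct form open. As far as we know, it has remained open. Later work on matrix completion with graph information, such as Rao et al.\ (2015) and Wang et al.\ (2025), gives guarantees for particular algorithms. Even for functions of one vertex, the minimax results of Kirichenko and van Zanten (2018) and of Green, Balakrishnan and Tibshirani (2021) assume that the graph resembles a Euclidean domain in a suitable sense.

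The purpose of this paper is to find the third term for every graph and to attain the resulting rate in polynomial time. The correction is not a matter of logarithms. We will see that there are connected graphs with the same spectrum whose minimax risks are of order $1$ and $1/n$.

\section{Main Results}

Let $\Phi_l:=\sum_{j\le l}\phi_j\otimes\phi_j$ be the projector onto the $l$ lowest frequencies. For $1\le k\le l$, define the \emph{spread function} of the graph by
\begin{equation}\label{spread}
\begin{split}
\alpha_l(k):=\min\Bigl\{\int D\,d\Pi:\ &D:V\to[0,1],\\
&\tr(DP)\ge k/2\ \text{ for all projectors }P\preceq\Phi_l\text{ of rank }k\Bigr\},
\end{split}
\end{equation}
and put $\alpha_l(k):=0$ for $k>l$. One may think of $D$ as a fractional set of vertices. Thus $\alpha_l(k)$ is the least measure of a set that carries half of the mass of every $k$-dimensional space of low frequency functions.

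The constraint in (\ref{spread}) says that the $k$ smallest eigenvalues of $\Phi_lD\Phi_l$, on the range of $\Phi_l$, have mean at least $1/2$. Hence (\ref{spread}) is a semidefinite program, and $\alpha_l(k)$ is nonincreasing in $k$. The choices $D\equiv1/2$ and $P=\phi_1\otimes\phi_1$ show that
$$
0<\alpha_l(k)\le\alpha_l(1)=1/2,\qquad 1\le k\le l .
$$
With the convention $\rho^2/0=+\infty$, define
\begin{equation}\label{rate}
\delta_n(r,\rho,a):=\max_{1\le l\le m}\ \max_{j\le r\wedge l,\ k\le l}
\biggl[\frac{a^2jk}{n}\wedge\frac{\rho^2}{\lambda_l}\wedge a^2\alpha_l(j)\alpha_l(k)\biggr].
\end{equation}
Note that $a^2/(4n)\le\delta_n\le a^2/4$.

\begin{theorem}\label{upper}
There is an estimator $\hat S$, computable in polynomial time from the data, $G$, $\Pi$ and $a$, such that for all $q,r,\rho$
$$
\sup_{\mathcal P_{r,\rho,a}}\EE\|\hat S-S_\ast\|_2^2\le C\log(2r)\,\delta_n(r,\rho,a),
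$$
where $C$ is an absolute constant.
\end{theorem}

\begin{theorem}\label{lower}
Let $\Lambda:=(24q\log(2r))^q$. There is an absolute constant $c>0$ such that, for all $G,\Pi,n,q,r,\rho,a$,
$$
\mathcal R_n(r,\rho,a)\ge c\,\delta_n\bigl(r,\rho/\sqrt\Lambda,a\bigr).
$$
This remains true if the labels are restricted to $\{-a,a\}$.
\end{theorem}

Since $\delta_n(r,\rho/\sqrt\Lambda,a)\ge\delta_n(r,\rho,a)/(1\vee\Lambda)$, the two theorems give the following.

\begin{corollary}\label{both}
On every graph, with $c_q>0$ depending only on $q$,
$$
\frac{c_q}{\log^q(2r)}\,\delta_n(r,\rho,a)\le\mathcal R_n(r,\rho,a)\le C\log(2r)\,\delta_n(r,\rho,a).
$$
In particular, $\mathcal R_n\asymp\delta_n$ for bounded rank.
\end{corollary}

{\bf Remarks}. Taking $P=\Phi_l$ in (\ref{spread}) gives $\alpha_l(l)\ge l/(2\max_v\Phi_l(v,v))$. For uniform $\Pi$ we have $\Phi_l(v,v)\le lQ\wedge m$. So the choice $k=l$, $j=r\wedge l$ in (\ref{rate}) already yields a third term of at least
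$$
\frac{a^2}4\Bigl(\frac1{Q^2}\vee\frac{l^2}{m^2}\Bigr).
$$
Compared with Theorem \ref{KR}, the factors $(r\wedge l)/l$, $1/d$ and $1/\log m$ are gone. In general, however, $k=l$ is not optimal, and the two sides of the kernel have to be localized at different scales $\alpha_l(j)$ and $\alpha_l(k)$.

For growing rank, a gap of order $\log^{q+1}(2r)$ remains. The factor $\log(2r)$ in Theorem \ref{upper} cannot be removed (Example 3 below). We do not know whether the logarithm in Theorem \ref{lower} is needed. Theorem \ref{lower} uses the positivity of the heat kernel $e^{-t\Delta}$, so, unlike Theorem \ref{KR}, it is not claimed for an arbitrary nonnegatively definite $W$.

The running time counts arithmetic operations, eigendecompositions and the programs (\ref{spread}). Feasible solutions of (\ref{spread}) within a factor $2$ of the optimum suffice: using their values in place of $\alpha_l(k)$ in the proof multiplies $\delta_n$ by at most $4$.

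\medskip
The same arguments give the exact order of the minimax risk for bounded smooth regression on any graph.

\begin{corollary}\label{regression}
Suppose that $n$ i.i.d.\ copies of $(X,Y)$ are observed, where $X\sim\Pi$, $|Y|\le a$, and $f_\ast:=\EE(Y|X=\cdot)$ satisfies $\|W^{1/2}f_\ast\|\le\rho$. The minimax risk of estimating $f_\ast$ in squared $L_2(\Pi)$-norm lies between $c_q\delta_n(1,\rho,a)$ and $C\delta_n(1,\rho,a)$.
\end{corollary}

In the following examples $a=1$. They are verified at the end of Section 3.

\medskip
{\bf Example 1} (the spectrum does not determine the rate). Let $m=n^2$, let $\Pi$ be uniform and $\rho^2=1/n$. Split $V$ into $n$ groups, give weight $1/s$ to each pair inside a group of size $s$, and add $n^{-1/q}/m$ to the weight of every pair. All such graphs are connected and have the same spectrum. For fixed $r$ and $q$, we have $\mathcal R_n\asymp1$ if the groups have equal sizes, and $\mathcal R_n\asymp1/n$ if all groups but one are singletons.

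\medskip
{\bf Example 2} (communities with a power law of sizes). Let $\nu>0$, let $\Pi$ be uniform and $\rho=1$. Take $n$ disjoint cycles, the $i$-th of length $m_i=\lceil n(n/i)^{1+\nu}\rceil$ and with edge weights $m_i^2$. Add $1/m$ to the weight of every pair. Then (\ref{spectral}) is at least $1$, whereas, for large $n$,
\begin{equation}\label{powerlaw}
\delta_n\asymp\Bigl(\frac rn\Bigr)^{1/(1+\frac1{2q}+\frac1\nu)}\wedge\Bigl(\frac1n\Bigr)^{1/(1+\frac1q+\frac1\nu)} .
\end{equation}
As $\nu\to\infty$, the exponents become $2q/(2q+1)$ and $q/(q+1)$, those found by Koltchinskii and Rangel (2013) for $\lambda_l\asymp l^{2q}$.

\medskip
{\bf Example 3} (the logarithm in the upper bound). Let $V=\{1,\dots,n\}$ have no edges and let $\Pi(i)\propto i^{-2}$. For $2\le r\le n^{1/4}$, we have $\mathcal R_n\ge c\log(2r)\,\delta_n$.

\medskip
Several ideas in the proofs have precedents. Juditsky and Nemirovski (2018) derive both an estimator and a Gaussian prior from one semidefinite program. They treat intersections of ellipsoids, with no rank constraint, and lose a logarithm of the number of constraints, which here would be $\log m$. The staircase of subspaces in our estimator is a hyperbolic cross, a classical device of approximation theory. Repeated restriction to a leading eigenspace, as in Lemma \ref{halving}, was used for robust mean estimation by Lai, Rao and Vempala (2016), and the final selection step follows Barron (1991). Lemma \ref{information} rests on the argument of Russo and Zou (2016). Lemma \ref{partition} is a smooth version of the random rounding of spectral embeddings due to Louis et al.\ (2012) and Lee, Oveis Gharan and Trevisan (2014).

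\section{Proofs}

By scaling, we assume that $a=1$. The letters $c,C$ denote absolute constants, except in the examples. Both theorems start from the following two consequences of definition (\ref{spread}).

\begin{lemma}\label{duality}
Fix $l$ and write $\Phi=\Phi_l$.

(i) For each $k\ge1$, there are a function $D_k:V\to[0,1]$ with $\int D_kd\Pi=\alpha_l(k)$ and a projector $P_k$ of rank less than $k$ such that
$$
P_k^\perp\preceq4D_k+5\Phi^\perp .
$$

(ii) For each $k\le l$, there is a kernel $\Sigma$ with $0\preceq\Sigma\preceq\Phi$ and $\tr(\Sigma)=k$ such that
$$
\int_B\Sigma(v,v)\Pi(dv)\ge\frac k2,\qquad B:=\Bigl\{v:\Sigma(v,v)\le\frac{2k}{\alpha_l(k)}\Bigr\}.
$$
\end{lemma}

{\bf Proof}. (i) For $k>l$, take $D_k=0$ and $P_k=\Phi$. For $k\le l$, let $D_k$ solve (\ref{spread}). The $k$-th smallest eigenvalue of $\Phi D_k\Phi$ on the range of $\Phi$ is at least $1/2$. Let $P_k$ project onto the first $k-1$ eigenvectors. Then $\Phi-P_k\preceq2\Phi D_k\Phi$. Also $\Phi D_k\Phi\preceq2D_k+2\Phi^\perp$, because $\Phi f=f-\Phi^\perp f$ and $D_k\le1$. It remains to add $\Phi^\perp$.

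(ii) No function $D:V\to[0,1]$ with $\int Dd\Pi\le\alpha_l(k)/2$ is feasible in (\ref{spread}). So, for each such $D$, the minimum of $\tr(D\Sigma)$ over the convex compact set $\{0\preceq\Sigma\preceq\Phi,\ \tr(\Sigma)=k\}$ is at most $k/2$. By the minimax theorem, one $\Sigma$ serves for all such $D$. By Markov's inequality, the indicator of $V\setminus B$ is one of them. \qed

{\bf Proof of Theorem \ref{upper}}. For $n=1$, take $\hat S=0$. Otherwise split the sample in two. Since $\delta_{\lfloor n/2\rfloor}\le3\delta_n$, we may change notation and assume that two independent samples of size $n$ are available. The first is used to construct candidates and the second to select one.

Let $e_u:=1_{\{u\}}/\Pi(u)$ and
$$
\bar S:=\frac1{2n}\sum_{i=1}^nY_i\bigl(e_{X_i}\otimes e_{X_i'}+e_{X_i'}\otimes e_{X_i}\bigr).
$$
Then $\EE\bar S=S_\ast$, and $\langle\bar S,f\otimes g\rangle$ has variance at most $\|f\|^2\|g\|^2/n$. Hence, for nonrandom projectors $P,P'$,
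\begin{equation}\label{variance}
\EE\|P(\bar S-S_\ast)P'\|_2^2\le\frac{\rank(P)\,\rank(P')}n .
\end{equation}
The next lemma exploits low rank on an arbitrary subspace. It uses only (\ref{variance}), so it needs no bound on the coherence of the subspace.

\begin{lemma}\label{halving}
Given $r$ and a projector $P$ of rank $d$, there is a polynomial time estimator $\hat M$ such that, whenever $\rank(S_\ast)\le r$,
$$
\EE\|\hat M-PS_\ast P\|_2^2\le C\frac{(r\wedge d)d}n .
$$
\end{lemma}

{\bf Proof}. If $d=0$ or $d\ge n$, take $\hat M=0$. Otherwise put $d_0=d$ and $d_{i+1}=\lfloor d_i/4\rfloor$, and let $N$ be the first index with $d_N<8r$. If $N\ge1$, then $2\le d_N\le4^{-N}d$. So in all cases $2^{N+1}\le n$, and the sample contains disjoint batches of sizes $n_i=\lfloor2^{-i-1}n\rfloor\ge2^{-i-2}n$, $i=0,\dots,N$. Let $\bar S_i$ be the kernel $\bar S$ computed from the $i$-th batch.

Starting with $L_0=P$, define
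$$
M_i:=L_iS_\ast L_i,\qquad\tilde M_i:=L_i\bar S_iL_i,\qquad\Xi_i:=\tilde M_i-M_i .
$$
Here $L_{i+1}\preceq L_i$ projects onto the $d_{i+1}$ eigenvectors of $\tilde M_i$, in the range of $L_i$, whose eigenvalues are largest in absolute value. The estimator is $\hat M:=\tilde M_N$.

Fix $i<N$ and put $L:=L_i-L_{i+1}$. Denote singular values, in decreasing order, by $s_1,s_2,\dots$. Since $\rank(M_i)\le r$ and $d_{i+1}+1-r\ge d_i/8$, Weyl's inequality gives
$$
\|L\tilde M_i\|^2=s_{d_{i+1}+1}^2(\tilde M_i)\le s^2_{d_{i+1}+1-r}(\Xi_i)\le\frac{8\|\Xi_i\|_2^2}{d_i}.
$$
Let $L'$ project onto the range of $M_i$. Then $LM_i=L\tilde M_iL'-L\Xi_iL'$, so
$$
\|LM_i\|_2^2\le\frac{16r}{d_i}\|\Xi_i\|_2^2+2\|\Xi_iL'\|_2^2 .
$$
The projectors $L_i$ and $L'$ depend only on earlier batches. Therefore (\ref{variance}) gives $\EE\|LM_i\|_2^2\le18rd_i/n_i$. As $M_i-M_{i+1}=LM_i+L_{i+1}M_iL$ is an orthogonal decomposition,
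$$
\EE\|M_i-M_{i+1}\|_2^2\le\frac{36rd_i}{n_i}\le144\cdot2^{-i}\,\frac{rd}n .
$$
These terms occur only if $r\le d$. Finally, $\EE\|\Xi_N\|_2^2\le d_N^2/n_N\le4(8r\wedge d)d/n$. The triangle inequality and summation of a geometric series complete the proof. \qed

\emph{The candidates}. Fix integers $1\le K\le n+1$ and $1\le r\le m$. Call $l$ \emph{admissible} if
\begin{equation}\label{admissible}
\alpha_l(j)\alpha_l(k)\le K/n\quad\text{whenever }j\le r\text{ and }jk\ge K .
\end{equation}
If no index is admissible, put $\hat S_{K,r}:=0$. Otherwise let $l$ be the largest admissible index, and let $\Phi$, $D_k$, $P_k$ be as in Lemma \ref{duality}. Define $J$ and $k_i$ by
$$
2^J\le r\wedge\sqrt K<2^{J+1},\qquad k_i:=\lceil2^{-i}K\rceil .
$$
Let $U_i$ project onto the sum of the ranges of $P_1,P_2,P_4,\dots,P_{2^i}$. Then $U_0=0$ and $\rank(U_i)<2^{i+1}$. Put $U:=U_J$, and let $P$ project onto the sum of the ranges of $U$ and $P_{k_J}$. Its rank $d$ satisfies
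\begin{equation}\label{rankP}
d\le2^{J+1}+2^{-J}K\le\frac{6K}{r\wedge\sqrt K},\qquad\text{hence}\qquad(r\wedge d)d\le36K .
\end{equation}
With $\hat M$ from Lemma \ref{halving} for this $P$, set
$$
\hat A:=\sum_{i=0}^{J-1}(U_{i+1}-U_i)\bar SP_{k_i},\qquad
\hat S_{K,r}:=\hat A+U^\perp\hat A^\ast+U^\perp\hat MU^\perp .
$$
This construction does not involve $\rho$ or $q$. We claim that, on the class $\mathcal P_{r,\rho,1}$,
\begin{equation}\label{candidate}
\EE\|\hat S_{K,r}-S_\ast\|_2^2\le C\log(2r)\frac Kn\qquad\text{if }K>n\delta_n(r,\rho,1).
\end{equation}

Let $l_\ast$ be the largest index with $\rho^2/\lambda_{l_\ast}\ge K/n$. If $j\le r\wedge l_\ast$, $k\le l_\ast$ and $jk\ge K$, then the first two terms in (\ref{rate}) exceed $\delta_n$, so the third is at most $\delta_n$. Thus $l_\ast$ is admissible and $l\ge l_\ast$. With $\lambda_{m+1}:=+\infty$, we obtain
\begin{equation}\label{smooth}
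\|\Phi^\perp S_\ast\|_2^2\le\rho^2/\lambda_{l+1}\le K/n .
\end{equation}
Now let $j\le r$ and $jk\ge K$. Apply Lemma \ref{duality}(i) first to $P_j^\perp$ and then to $P_k^\perp$:
\begin{align*}
\|P_j^\perp S_\ast P_k^\perp\|_2^2=\tr(P_j^\perp S_\ast P_k^\perp S_\ast)
&\le5\|\Phi^\perp S_\ast\|_2^2+4\,\tr(D_jS_\ast P_k^\perp S_\ast)\\
&\le25\|\Phi^\perp S_\ast\|_2^2+16\,\tr(D_jS_\ast D_kS_\ast).
\end{align*}
The last trace equals $\iint D_j(u)S_\ast^2(u,v)D_k(v)\Pi(du)\Pi(dv)$, which is at most $\alpha_l(j)\alpha_l(k)$ because $|S_\ast|\le1$. By (\ref{admissible}) and (\ref{smooth}),
\begin{equation}\label{corner}
\|P_j^\perp S_\ast P_k^\perp\|_2^2\le41K/n .
\end{equation}

We compare the three terms of $\hat S_{K,r}$ with those of
$$
S_\ast=US_\ast+U^\perp(US_\ast)^\ast+U^\perp S_\ast U^\perp .
$$
We have the orthogonal decomposition
$$
\hat A-US_\ast=\sum_{i<J}(U_{i+1}-U_i)(\bar S-S_\ast)P_{k_i}-\sum_{i<J}(U_{i+1}-U_i)S_\ast P_{k_i}^\perp .
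$$
By (\ref{variance}), each term of the first sum has expected squared norm at most $2^{i+1}2^{-i}K/n$. Since $U_{i+1}-U_i\preceq P_{2^i}^\perp$, each term of the second sum is bounded by (\ref{corner}). Hence $\EE\|\hat A-US_\ast\|_2^2\le43JK/n$, which takes care of the first two terms. For the third, $U\preceq P$ gives
$$
U^\perp(S_\ast-PS_\ast P)U^\perp=U^\perp S_\ast P^\perp+P^\perp S_\ast(P-U).
$$
Both summands have norm at most $\|P_{2^J}^\perp S_\ast P_{k_J}^\perp\|_2$, to which (\ref{corner}) applies. Also $\EE\|\hat M-PS_\ast P\|_2^2\le CK/n$, by Lemma \ref{halving} and (\ref{rankP}). Since $J\le\log_2r$, this proves (\ref{candidate}).

\medskip
\emph{The selection}. For $\theta=(K,r)$, let $T_\theta$ be the kernel $\hat S_{K,r}$ symmetrized and then truncated to $[-1,1]$. Neither operation increases the error. Put $\pi_\theta:=(Kr)^{-2}$, so that $\sum\pi_\theta\le3$. Using the second sample, let $\hat\theta$ minimize
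$$
\sum_{i=1}^n\bigl(Y_i-T_\theta(X_i,X_i')\bigr)^2+32\log(1/\pi_\theta),
$$
and define $\hat S:=T_{\hat\theta}$.

Condition on the first sample. Write $\varepsilon_\theta:=\|T_\theta-S_\ast\|_2^2$ and
$$
\ell_i(\theta):=(Y_i-T_\theta(X_i,X_i'))^2-(Y_i-S_\ast(X_i,X_i'))^2 .
$$
Then $|\ell_i|\le4$, $\EE\ell_i=\varepsilon_\theta$ and $\EE\ell_i^2\le16\varepsilon_\theta$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $\EE e^{-\ell_i/32}\le e^{-\varepsilon_\theta/64}$. Therefore
$$
\EE\sum_\theta\pi_\theta\exp\Bigl\{\frac{n\varepsilon_\theta}{64}-\frac1{32}\sum_i\ell_i(\theta)\Bigr\}\le3 .
$$
Keep only the term $\hat\theta$, apply Jensen's inequality, and use the definition of $\hat\theta$. This yields, for every $\theta$,
$$
\EE\varepsilon_{\hat\theta}\le2\varepsilon_\theta+\frac{64\log(3/\pi_\theta)}n .
$$
Take $\theta=(K,r)$ with $K=\lfloor n\delta_n\rfloor+1\le5n\delta_n$. Then $\log(3/\pi_\theta)\le CK\log(2r)$, and the theorem follows from (\ref{candidate}). \qed

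{\bf Proof of Theorem \ref{lower}}. The plan is to build a random bounded kernel of low rank and to smooth it by the heat kernel, which preserves both properties. We then show that the result is correlated with a Gaussian kernel of high dimension. The following lemma turns such a correlation into a lower bound.

\begin{lemma}\label{information}
Consider regression on a finite probability space, with $n$ i.i.d.\ observations, labels $\pm1$ and a random regression function $S$. Suppose that $\|S-s_0\|_{L_2}\le\tau$ a.s., where $s_0\in[-1/2,1/2]$ is a constant. Let $Z$ be a centered Gaussian element of $L_2$, generated together with $S$ before the data are drawn, with covariance $\preceq I$ and $\EE\|Z\|_{L_2}^2=N>0$. If, for some $c_0>0$,
$$
\EE\langle S,Z\rangle\ge c_0\tau\sqrt N\qquad\text{and}\qquad16n\tau^2\le c_0^2N,
$$
then every estimator satisfies $\EE\|\hat S-S\|_{L_2}^2\ge c_0^2\tau^2/4$.
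\end{lemma}

{\bf Proof}. Projecting onto a ball, we may assume that $\|\hat S-s_0\|_{L_2}\le\tau$. Let $\mathbb P$ be the joint law of $(S,Z)$ and the data. Let $\mathbb P_0$ be the law under which the data are independent of $(S,Z)$ and have regression function $s_0$. The $\chi^2$-divergence between labels with means $s$ and $s_0$ is $(s-s_0)^2/(1-s_0^2)$. Hence ${\rm KL}(\mathbb P\|\mathbb P_0)\le2n\tau^2$. By the Donsker--Varadhan inequality, for $\eta>0$,
$$
\eta\,\EE\langle\hat S-s_0,Z\rangle\le2n\tau^2+\log\EE_0e^{\eta\langle\hat S-s_0,Z\rangle}\le2n\tau^2+\eta^2\tau^2/2 .
$$
With $\eta=2\sqrt n$, we get $\EE\langle\hat S,Z\rangle\le2\sqrt n\tau^2\le c_0\tau\sqrt N/2$. Thus $\EE\langle S-\hat S,Z\rangle\ge c_0\tau\sqrt N/2$, and the Cauchy--Schwarz inequality finishes the proof. \qed

Let $l,j,k$ attain the maximum in $\delta:=\delta_n(r,\rho/\sqrt\Lambda,1)$. Exchanging $j$ and $k$ if necessary, assume that $j\le k$. With $\alpha:=\alpha_l(k)$ and $\beta:=\alpha_l(j)$,
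$$
\delta=\frac{jk}n\wedge\frac{\rho^2}{\Lambda\lambda_l}\wedge\alpha\beta .
$$
Put $\tau:=c_1\sqrt\delta$, where $c_1\le1/2$ is a sufficiently small absolute constant.

If $k\le5$, then $\delta\le25/n$. In this case apply Lemma \ref{information} to the constant kernels $Z\equiv\xi$ and $S\equiv\tau\,{\rm sign}(\xi)$, with $\xi$ standard normal. Constant kernels have rank one and Sobolev norm zero, so the theorem follows. Assume from now on that $k\ge6$.

Define $\mu>0$ by $\mu^q=\rho^2/(\Lambda\delta)$, so that $\mu\ge\mu_l$, and let
$$
H:=e^{-t\Delta},\qquad t:=\frac1{128\mu\log(2r)} .
$$
The operator $H$ is a self-adjoint Markov operator. It is therefore a contraction in $L_2(\Pi)$ and in the supremum norm. Moreover,
\begin{equation}\label{heat}
\|W^{1/2}H\|^2\le\sup_{x\ge0}x^qe^{-2tx}=\Bigl(\frac q{2et}\Bigr)^q\le\Lambda\mu^q=\frac{\rho^2}\delta .
\end{equation}

\emph{The random factor}. Let $\Sigma$ and $B$ be given by Lemma \ref{duality}(ii) for the index $k$. Let $\gamma$ be a centered Gaussian function on $V$ with $\EE\gamma(u)\gamma(v)=\Sigma(u,v)$. Put
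$$
\bar f(u):=1_B(u)\sqrt{\Sigma(u,u)},\qquad f:=\bar f\,{\rm sign}(\gamma).
$$
Then
\begin{equation}\label{fprop}
\|\bar f\|^2\le k,\qquad\max\bar f^2\le2k/\alpha,\qquad\EE(f\otimes\gamma)=\sqrt{2/\pi}\;1_B\Sigma .
\end{equation}
Since $\Sigma=\Sigma\Phi_l$ and $\|\Phi_l(I-H)\|\le t\mu\le1/16$, we have
\begin{equation}\label{fcorr}
\EE\langle Hf,\gamma\rangle=\sqrt{2/\pi}\;\tr(1_B\Sigma H)\ge\sqrt{2/\pi}\Bigl(\frac k2-\frac k{16}\Bigr)\ge\frac k3 .
\end{equation}

\emph{The fixed factor}. To keep a sum of many rank one terms bounded, we need functions that barely overlap and yet remain well separated after smoothing.

\begin{lemma}\label{partition}
Let $1\le R\le j$. There are functions $g_1,\dots,g_R$ such that $\bar g:=\sum_i|g_i|$ satisfies
$$
\|\bar g\|^2\le j,\qquad\max\bar g^2\le2j/\beta,
$$
and the operator $h:\RR^R\to L_2(\Pi)$ with columns $h_i:=Hg_i$ satisfies $\|h\|_1\ge\sqrt{jR}/80$.
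\end{lemma}

{\bf Proof}. Let $\Sigma'$ be given by Lemma \ref{duality}(ii) for the index $j$, and write $\Sigma'(u,v)=\langle x(u),x(v)\rangle$ with $x:V\to\RR^l$. For a vector valued function $x$, let
$$
\mathcal E(x):=\sum_i\langle\Delta x_i,x_i\rangle=\frac1{2m}\sum_{u,v}w(u,v)|x(u)-x(v)|^2 .
$$
Then $\mathcal E(x)=\tr(\Delta\Sigma')\le\mu j$. Let $y(v)$ be the projection of $x(v)$ onto the ball of radius $\sqrt{2j/\beta}$ centered at $0$. This projection is a contraction, and it multiplies each vector by a number in $[0,1]$. As $\|\Sigma'\|_2^2\le\tr(\Sigma')$, we obtain
\begin{equation}\label{yprop}
\frac j2\le\int|y|^2d\Pi\le j,\qquad\mathcal E(y)\le\mu j,\qquad\iint\langle y(u),y(v)\rangle^2\Pi(du)\Pi(dv)\le j .
\end{equation}

Let $b:=\sqrt{8\log R}$ and define $p:\RR^R\to\RR^R$ by $p_i(\xi):=e^{b\xi_i}/\sum_{i'}e^{b\xi_{i'}}$. Its Jacobian $\nabla p=b({\rm diag}(p)-pp^T)$ is nonnegatively definite, with trace $b(1-|p|^2)\le b$. Let $\xi,\xi'$ be jointly Gaussian standard vectors in $\RR^R$ with $\EE\xi'\xi^T=\theta I$. The Hermite expansion gives
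$$
\kappa(\theta):=\EE\langle p(\xi),p(\xi')\rangle=\sum_{d\ge0}a_d\theta^d,\qquad a_d\ge0,
$$
where $a_0=|\EE p|^2=1/R$, $a_1=\|\EE\nabla p\|_2^2$ and $\sum_dda_d=\EE\|\nabla p\|_2^2\le b^2$. We need three properties of $\kappa$:
\begin{equation}\label{kappa}
\frac12\le\kappa(1)\le1,\qquad\kappa(1)-\kappa(\theta)\le b^2(1-\theta),\qquad\kappa(\theta)\le\frac{10}R+2\theta^2 .
\end{equation}
The first is trivial for $R=1$. For $R\ge2$, Gaussian integration by parts gives
$$
b(1-\kappa(1))=\EE\langle\xi,p(\xi)\rangle\le\EE\max_i\xi_i\le\sqrt{2\log R}=b/2 .
$$
The second follows from $1-\theta^d\le d(1-\theta)$. For the third, $0\preceq\EE\nabla p\preceq(b/R)I$ implies $a_1\le b^2/R$, hence $a_1^2/4\le9/R$. Therefore
$$
\kappa(\theta)\le a_0+a_1|\theta|+\theta^2\le1/R+a_1^2/4+2\theta^2\le10/R+2\theta^2 .
$$

Let $\Gamma$ be an $R\times l$ matrix with independent standard normal entries, and put
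$$
g(v)=(g_1(v),\dots,g_R(v)):=|y(v)|\,p\bigl(\Gamma y(v)/|y(v)|\bigr),
$$
with $g(v)=0$ if $y(v)=0$. For every $\Gamma$ we have $\bar g=|y|$, which gives the required bounds on $\bar g$. If $\theta$ is the cosine of the angle between $y(u)$ and $y(v)$, then (\ref{kappa}) gives
\begin{align*}
\EE|g(u)-g(v)|^2&=\kappa(1)\bigl(|y(u)|-|y(v)|\big)^2+2|y(u)||y(v)|\bigl(\kappa(1)-\kappa(\theta)\bigr)\\
&\le(1\vee b^2)|y(u)-y(v)|^2 .
\end{align*}
Since $R\le j\le r$, it follows that $\EE\mathcal E(g)\le8\log(2r)\mu j$. Let $s_1,\dots,s_R$ be the singular values of $h$. As $H^2\succeq I-2t\Delta$,
$$
\EE\sum_is_i^2\ge\kappa(1)\int|y|^2d\Pi-2t\,\EE\mathcal E(g)\ge\frac j4-\frac j8=\frac j8 .
$$
Next, $H$ is a contraction and $0\le\langle p(\xi),p(\xi')\rangle\le1$. So (\ref{kappa}) and (\ref{yprop}) give
$$
\EE\sum_is_i^4\le\EE\iint\langle g(u),g(v)\rangle^2\Pi(du)\Pi(dv)\le\frac{10j^2}R+2j\le\frac{12j^2}R .
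$$
By H\"older's inequality,
$$
\EE\sum_is_i\ge\frac{(\EE\sum_is_i^2)^{3/2}}{(\EE\sum_is_i^4)^{1/2}}\ge\frac{\sqrt{jR}}{80}.
$$
It remains to fix a suitable realization of $\Gamma$. \qed

\emph{The case $r\ge2$}. Take $R:=1\vee\lfloor j/2\rfloor$, so that $2R\le r$ and $j/3\le R\le j$. Let $g_i$ and $h_i$ be as in Lemma \ref{partition}. By the polar decomposition, there are orthonormal functions $\chi_1,\dots,\chi_R$ with $\sum_i\langle h_i,\chi_i\rangle=\|h\|_1$. Let $(f_i,\gamma_i)$, $i\le R$, be independent copies of $(f,\gamma)$, and define
$$
T_0:=\sum_{i=1}^Rf_i\otimes g_i,\qquad T:=HT_0H,\qquad
S:=\frac{\tau}{2\sqrt{jk}}(T+T^\ast),\qquad Z:=\sum_{i=1}^R\gamma_i\otimes\chi_i .
$$
The kernel $S$ is symmetric and has rank at most $r$. For every realization, $|T_0(u,v)|\le\bar f(u)\bar g(v)$. Thus (\ref{fprop}), Lemma \ref{partition}, the Markov property of $H$ and (\ref{heat}) imply
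$$
\|S\|_2\le\tau,\qquad\max|S|\le\frac{2\tau}{\sqrt{\alpha\beta}}\le1,\qquad\|W^{1/2}S\|_2\le\frac{\rho\tau}{\sqrt\delta}\le\rho .
$$
So labels $\pm1$ with regression function $S$ define a distribution in $\mathcal P_{r,\rho,1}$.

The Gaussian kernel $Z$ has covariance $\preceq I$, and $N=\EE\|Z\|_2^2=Rk\ge n\delta/3$. We have $T=\sum_iHf_i\otimes h_i$, and terms with different indices contribute nothing to the expectations below. By (\ref{fcorr}) and (\ref{fprop}),
\begin{align*}
\EE\langle T,Z\rangle&=\sum_i\EE\langle Hf_i,\gamma_i\rangle\langle h_i,\chi_i\rangle\ge\frac k3\|h\|_1,\\
|\EE\langle T^\ast,Z\rangle|&=\sqrt{2/\pi}\,\Bigl|\sum_i\langle H1_B\Sigma h_i,\chi_i\rangle\Bigr|\le\|h\|_1 .
\end{align*}
The last step uses $\|H1_B\Sigma\|\le1$. As $k\ge6$,
$$
\EE\langle S,Z\rangle\ge\frac\tau{2\sqrt{jk}}\cdot\frac k6\cdot\frac{\sqrt{jR}}{80}=\frac{\tau\sqrt N}{960}.
$$
For $c_1$ small enough, Lemma \ref{information} applies with $s_0=0$ and gives $\mathcal R_n\ge c\delta$.

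\medskip
\emph{The case $r=1$}. Now $j=1$ and $\beta=1/2$. The function $\varphi:=\tau k^{-1/2}Hf$ satisfies
\begin{equation}\label{varphi}
\|\varphi\|\le\tau,\qquad\max|\varphi|\le1,\qquad\|W^{1/2}\varphi\|\le\rho,\qquad\EE\langle\varphi,\gamma\rangle\ge\tau\sqrt k/3 .
\end{equation}
Take $S:=\frac14(1+\varphi)\otimes(1+\varphi)$ and $Z:=\gamma\otimes1$, so that $N=k\ge n\delta$. Then $|S|\le1$, $\|W^{1/2}S\|_2\le\rho$ and $\|S-1/4\|_2\le\tau$. The terms of $\langle S,Z\rangle$ that are odd in $\gamma$ have mean zero. Hence, by (\ref{fprop}) and (\ref{varphi}),
$$
\EE\langle S,Z\rangle=\frac14\EE\bigl[\langle\varphi,\gamma\rangle+\langle\varphi,1\rangle\langle\gamma,1\rangle\bigr]
\ge\frac\tau{4\sqrt k}\Bigl(\frac k3-1\Bigr)\ge\frac{\tau\sqrt N}{24}.
$$
Lemma \ref{information} with $s_0=1/4$ completes the proof. \qed

{\bf Proof of Corollary \ref{regression}}. The construction of $\varphi$ and the bounds (\ref{varphi}) are valid for all $k\ge1$. The lower bound follows from Lemma \ref{information} with $S=\varphi$, $Z=\gamma$ and $s_0=0$.

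For the upper bound, let $K=\lfloor n\delta_n(1,\rho,1)\rfloor+1$ and $l=l_\ast$, as in the proof of (\ref{candidate}). Then $\alpha_l(K)\le2K/n$ and $\|\Phi_l^\perp f_\ast\|^2\le K/n$. Lemma \ref{duality}(i) gives $\|P_K^\perp f_\ast\|^2\le13K/n$. The estimator $n^{-1}\sum_iY_iP_Ke_{X_i}$ has mean $P_Kf_\ast$ and variance at most $K/n$. \qed

{\bf Verification of the examples}. For uniform $\Pi$, adding $\eta/m$ to all weights adds $\eta\Phi_1^\perp$ to the Laplacian. We also use a simple way to find feasible points in (\ref{spread}): if $\tr(1_A\Phi_l)\le k/2$, then $D=1-1_A$ is feasible, and hence
\begin{equation}\label{test}
\alpha_l(k)\le1-\Pi(A).
\end{equation}

In Example 1, the eigenvalues of $\Delta$ are $0$, then $n^{-1/q}$ with multiplicity $n-1$, and then $1+n^{-1/q}$. The range of $\Phi_n$ consists of the functions that are constant on each group. For equal groups, $\Phi_n(v,v)=n$, so $\alpha_n(n)=1/2$. The choice $l=k=n$, $j=1$ then gives $\delta_n=1/4$. In the other case, (\ref{test}) with $A$ the large group gives $\alpha_l(k)\le1/n$ for $2\le k\le l\le n$. Since $\rho^2/\lambda_l\le1/n$ for $l>n$, we get $\delta_n\asymp1/n$. Corollary \ref{both} gives the claim.

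In Example 2, constants may depend on $q$ and $\nu$. Since $\lambda_n=1$, the quantity (\ref{spectral}) is at least $1$. For $\omega\ge1$, the $i$-th cycle has $\asymp\omega\wedge m_i$ eigenvalues in $[0,\omega^2]$. The cycles with index at least $i$ have total mass at most $Ci^{-\nu}$, and at least $ci^{-\nu}$ if $i\le n/2$. Let $l\ge2$ and $\omega=\sqrt{\mu_l}$. Applying (\ref{test}) to the union of the first $\lfloor ck/\omega\rfloor$ cycles gives
$$
\alpha_l(k)\le C(1\vee k/\omega)^{-\nu}.
$$
If a term of (\ref{rate}) with $l\ge2$ equals $\delta$, it follows that $\omega\le\delta^{-1/(2q)}$ and
$$
n\delta\le jk\le(r\wedge\omega)\,\omega\,(1\vee j/\omega)(1\vee k/\omega)\le C(r\wedge\omega)\,\omega\,\delta^{-1/\nu}.
$$
The term with $l=1$ is at most $1/n$. This proves the upper bound in (\ref{powerlaw}).

Conversely, let $1\le\omega\le n$ and let $\Phi_l$ comprise all eigenvalues of the cycles in $[0,\omega^2]$. Its diagonal is constant on each cycle. If $D$ is feasible, the cycles on which $D$ has mean below $1/2$ must carry fewer than $k$ of these eigenvalues, so there are at most $Ck/\omega$ such cycles. Hence $\alpha_l(k)\ge c(1\vee k/\omega)^{-\nu}$ for $k\le c\omega n$. With $\delta$ the right hand side of (\ref{powerlaw}), take $\omega=\delta^{-1/(2q)}$, $j=\lfloor r\wedge\omega\rfloor$ and $k=\lceil\omega\delta^{-1/\nu}\rceil$. All three terms in (\ref{rate}) are then at least $c\delta$.

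In Example 3, (\ref{test}) with $A=\{i\le k/2\}$ gives $\alpha_l(k)\le C/k$, so $\delta_n\le Cn^{-1/2}$. Put independent random signs in the entries $(i,i')$ with $i\le r/2$ and $i'\ge\sqrt n/i$, extend by symmetry, and set the other entries to zero. This kernel has rank at most $r$. Each of the signs is unobserved with probability at least $(1-2/n)^n\ge c$. The Bayes risk is therefore at least
$$
c\sum_{i\le r/2}\ \sum_{\sqrt n/i\le i'\le n}(ii')^{-2}\ge c'n^{-1/2}\log(2r).
$$
\qed

\end{document}
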